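\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{$F$-rationality of varieties of sectional genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subvariety of a product of projective lines has sectional genus zero if the curves cut out on its normalization by giving general values to some of the coordinates have genus zero. We show that, in characteristic $p$, the normalization of such a variety is $F$-rational under a weak tameness hypothesis, which holds whenever $p$ divides no nonzero multidegree. This extends theorems of Brion and Larson on multiplicity-free subvarieties. The tameness hypothesis cannot be omitted for any $p$, and in its presence the normalized multicone is $F$-rational if and only if the sectional genus is zero. We also give an exact criterion for multicones which needs no tameness, and a version for flag varieties.
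\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. All varieties are integral. The \emph{multidegrees} of a $d$-dimensional subvariety of $(\PP^1)^n$ are the degrees of its coordinate projections to $(\PP^1)^d$, and the subvariety is \emph{multiplicity-free} if none of them exceeds $1$. Brion proved that such varieties are normal and Cohen--Macaulay, and that in characteristic $0$ their singularities are rational. Larson recently proved that they are \emph{$F$-rational}, i.e., that the parameter ideals of their local rings are tightly closed.

\begin{proposition}[\cite{Bri01,Bri03,Lar}]\label{prop:known}
A multiplicity-free subvariety of $(\PP^1)^n$ is normal, Cohen--Macaulay, and $F$-rational.
\end{proposition}

We show that the bound on the multidegrees can be replaced by a condition on the genus of curve sections. A rational curve can be singular, so one has to pass to the normalization. Accordingly, let $Y$ be a normal variety of dimension $d$ with a finite morphism
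\[
f=(t_1,\dotsc,t_n)\colon Y\to(\PP^1)^n .
\]
We choose coordinates so that each $t_i$ is a nonzero element of $K=k(Y)$. A subset $I$ of $[n]=\{1,\dotsc,n\}$ is \emph{independent} if $t_I=(t_i)_{i\in I}$ is algebraically independent, and it is a \emph{basis} if moreover $|I|=d$. For $S\subseteq[n]$, let $Y\to Y_S\to(\PP^1)^S$ be the Stein factorization. The function field $K_S$ of $Y_S$ is the algebraic closure of $k(t_S)$ in $K$. For $I$ independent, set $c_I=[K_I:k(t_I)]$. The numbers $c_B$, for $B$ a basis, are the nonzero multidegrees of $f_*[Y]$. The \emph{normalized multicone} is
\[
\widehat Y=\Spec\bigoplus_{a\in\NN^n}H^0(Y,\cO_Y(a)),\qquad \cO_Y(a)=f^*\cO(a_1,\dotsc,a_n).
\]

A finitely generated field extension has \emph{genus zero} if it has transcendence degree one and the associated regular projective curve $C$ satisfies $H^1(C,\cO_C)=0$. We say that $Y$ has \emph{sectional genus zero} if $K/k(t_I)$ has genus zero for every independent set $I$ of size $d-1$. Equivalently, the general fiber $C$ of each such projection $Y\to(\PP^1)^I$ has $H^1(C,\cO_C)=0$.

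We say that $Y$ is \emph{tame} if $p\nmid c_B$ for every basis $B$. We need less than this. Call $Y$ \emph{weakly tame} if, for every basis $B$, the extension $K/k(t_B)$ is separable and, for every $i\in B$, there are no fields
\[
E(t_i)\subseteq L\subset L'\subseteq EK,\qquad\text{where } E=\overline{K_{B\setminus i}}\subseteq\overline K,
\]
with $L'/L$ Galois of degree $p$. When the sectional genus is zero, $EK=E(z)$ and $t_i$ is a rational function of $z$. The last condition then says that this function is not of the form $\alpha\circ(z^p-z)\circ\beta$.

\begin{theorem}\label{thm:main}
Let $Y$ be a normal variety with a finite morphism to $(\PP^1)^n$, and assume that $Y$ is weakly tame. If $Y$ has sectional genus zero, then $Y$ is $F$-rational. Moreover, $\widehat Y$ is $F$-rational if and only if $Y$ has sectional genus zero.
\end{theorem}

A multiplicity-free subvariety has $K=k(t_B)$ for every basis $B$, so it is tame and of sectional genus zero. As it is normal by Brion's theorem, Theorem~\ref{thm:main} contains \cite[Theorem 1.2]{Lar}. Section~\ref{sec:examples} gives examples with arbitrarily large multidegrees. It also gives, for every $p$, a surface in $(\PP^1)^3$ whose normalization has sectional genus zero and is not $F$-rational, so the tameness hypothesis cannot simply be dropped. Corollary~\ref{cor:hilbert} determines when normalizing is unnecessary.

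We deduce Theorem~\ref{thm:main} from the following criterion, which has no tameness hypothesis and identifies the exact obstruction.

\begin{theorem}\label{thm:exact}
Let $Y$ be a normal variety with a finite morphism to $(\PP^1)^n$. The following are equivalent.
\begin{enumerate}
\item The normalized multicone $\widehat{Y}_S$ of $Y_S$ is $F$-rational for every $S\subseteq[n]$.
\item For every independent set $I$, the extensions $K_I/K_{I\setminus i}$, $i\in I$, have genus zero, and
\begin{equation}\label{eq:star}
K_I\cap\sum_{i\in I}\overline{K_{I\setminus i}}\,(t_i)=\sum_{i\in I}K_{I\setminus i}(t_i),
\end{equation}
where the sums are sums of additive subgroups of $\overline K$.
\end{enumerate}
When these conditions hold, $Y$ is $F$-rational.
\end{theorem}

The plan of forgetting one coordinate at a time is due to Brion and is also used by Larson. Our treatment of birational projections, Lemma~\ref{lem:local}(a), is a local cohomology version of the main step of \cite{Lar}. Like that step, it rests on vanishing theorems up to finite covers \cite{HH,Bha}. It reduces the problem to finite covers of $(\PP^1)^d$. In the multiplicity-free case these covers are trivial, and most of our work lies in handling them.

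\medskip

Brion and Larson also treat subvarieties of an arbitrary flag variety $G/P$. In Section~\ref{ssec:GmodP} we prove that a tame normal variety of sectional genus zero which is finite over $G/P$ is $F$-rational. This contains Larson's theorem for $G/P$, and it yields rational singularities in characteristic $0$ with no condition on the multidegrees. We do not know whether a weak tameness condition suffices for general $G/P$. For a single projective space in characteristic $0$ the result is known: by Fujita's theory of polarized varieties \cite{Fuj}, a subvariety with rational curve sections is a projection of a variety of minimal degree \cite{BLPS}.

\section{Examples of varieties of sectional genus zero}\label{sec:examples}

\subsection{Tools}

We use throughout that the $F$-rational locus of a variety is open, and that $F$-rationality ascends and descends along smooth surjective morphisms; see \cite{Vel} and \cite[Proposition A.5]{DM}.

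\begin{proposition}\label{prop:regular}
If $B$ is a basis with $K/k(t_B)$ separable and $J\subseteq I\subseteq B$, then $K_I/K_J$ is a regular extension. If $Y$ is tame, then it is weakly tame.
\end{proposition}

\begin{proof}
The field $K$ is separable algebraic over $K_J(t_{B\setminus J})$, and $K_J$ is algebraically closed in $K$. So $K/K_J$ and its subextensions are regular. If $p\nmid c_B$, then $K/k(t_B)$ is separable, so $K$ and $E=\overline{K_{B\setminus i}}$ are linearly disjoint over $K_{B\setminus i}$. Hence $[EK:E(t_i)]=[K:K_{B\setminus i}(t_i)]$, which divides $c_B$.
\end{proof}

\begin{proposition}\label{prop:inherit}
If $Y$ is weakly tame and of sectional genus zero, then so is $Y_I$ for every independent set $I$.
\end{proposition}

\begin{proof}
Choose a basis $B\supseteq I$. As $K/k(t_I)$ is separable, so is $K_I/k(t_I)$. Let $i\in I$, and set $E_0=\overline{K_{I\setminus i}}$ and $E=\overline{K_{B\setminus i}}$. The extension $EK_I/E(t_i)$ is obtained from $E_0K_I/E_0(t_i)$ by extending the algebraically closed constant field, and $EK_I\subseteq EK$. Therefore $Y_I$ is weakly tame.

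Let $C$ and $C'$ be the regular projective curves of $K/K_{B\setminus i}$ and $K_I/K_{I\setminus i}$. By Proposition~\ref{prop:regular}, $C$ is geometrically integral, so $C_E\cong\PP^1_E$. By the same proposition, the base change $C''$ of $C'$ to $K_{B\setminus i}$ is regular and integral. The finite surjection $C\to C''$ is thus flat, so $C''$ is smooth. By L\"uroth's theorem $C''_E\cong\PP^1_E$, and hence $H^1(C',\cO_{C'})=0$.
\end{proof}

Let $x_i,y_i$ be homogeneous coordinates on the $i$th factor, with $y_i=t_ix_i$. Let $V$ be the relative spectrum of $\bigoplus_{a\in\NN^n}\cO_Y(a)$, a vector bundle over $Y$.

\begin{proposition}\label{prop:cone}
The map $V\to\widehat Y$ is proper and birational, and $\cO(\widehat Y)$ is the integral closure of $k[x_1,y_1,\dotsc,x_n,y_n]$ in $K(x_1,\dotsc,x_n)$. The preimage of $(\mathbb A^2\setminus0)^n$ in $\widehat Y$ is a $\mathbb G_m^n$-bundle over $Y$. In particular, if $\widehat Y$ is $F$-rational, then so is $Y$.
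\end{proposition}

\begin{proof}
The bundle $V$ is the pullback along $f$ of the $n$th power of the blow-up of $\mathbb A^2$ at the origin. So $V$ is normal, proper over $\mathbb A^{2n}$, and finite over $(\mathbb A^2\setminus 0)^n$, and its function field is $K(x_1,\dotsc,x_n)$. The claims follow because $V\to\widehat Y\to\mathbb A^{2n}$ is the Stein factorization.
\end{proof}

\subsection{Examples}

The variety $Y$ is determined by $K$ and $t_1,\dotsc,t_n$, so it is enough to specify these.

\begin{example}
Suppose that every independent set of size $d-1$ lies in \emph{some} basis $B$ with $c_B=1$. Then $Y$ has sectional genus zero. Together with tameness, this is a condition on the Chow class alone which forces $F$-rationality of the normalization.
\end{example}

\begin{example}
Let $K$ be the function field of a torus, and let $t_1,\dotsc,t_n$ be characters which span a sublattice of finite index. Then $Y$ is the toric variety of a zonotope. It has sectional genus zero, and $c_I$ is the index of the lattice spanned by $t_I$ in its saturation. Here $F$-rationality is classical \cite{Hoc}, and the formula in Corollary~\ref{cor:hilbert} becomes Stanley's formula for the Ehrhart polynomial of a zonotope \cite{Sta}.
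\end{example}

\begin{example}
Let $p\ne2$, and let $g\in k[t_1,\dotsc,t_d]$ be a nonconstant polynomial with no repeated factor and of degree at most $2$ in each variable. For $K=k(t_1,\dotsc,t_d)(\sqrt g)$, the variety $Y$ is tame and of sectional genus zero. The normal hypersurface $z^2=g$ is open in $Y$, so it is $F$-rational.
\end{example}

\begin{example}\label{ex:phi}
Let $g,h\in k[t_1,\dotsc,t_d]$ have degree at most $1$ in each variable, with $g/h$ nonconstant, and let $\phi\in k(z)$ be nonconstant. Let $K=k(t_1,\dotsc,t_d,z)$, where $\phi(z)=g/h$. Then $Y\to(\PP^1)^d$ has degree $\deg\phi$. If $g/h$ involves $t_i$, then $t_i$ is a M\"obius transform of $\phi(z)$ over $k(t_{[d]\setminus i})$. Otherwise $K=K_{[d]\setminus i}(t_i)$. So $Y$ has sectional genus zero, and $Y$ and $\widehat Y$ are $F$-rational provided that neither $z^p$ nor $z^p-z$ is a composition factor of $\phi$.

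For instance, for odd $p$ the map $\phi=z^p+z^2$ is separable of degree $p$, and it is not Galois because its ramification index at $0$ is $2$. In this case $Y$ is weakly tame but not tame.

On the other hand, take $d=2$, $\phi=z^p$, and $g/h=t_2-t_1$. Then $z=t_2^{1/p}-t_1^{1/p}$ violates \eqref{eq:star}. The multicones $\widehat Y_S$ with $S\neq[2]$ are affine spaces, so $\widehat Y$ is not $F$-rational. Thus the separability condition is needed in Theorem~\ref{thm:main}.
\end{example}

The next example shows that the other half of weak tameness is needed as well. The local computation is a standard one for wild quotient singularities; compare \cite{Fog}.

\begin{example}\label{ex:wild}
Let $d\ge2$, and let $Y$ be the quotient of $(\PP^1)^d$ by the automorphism $\sigma\colon(z_i)\mapsto(z_i+1)$. Set $t_i=z_i^p-z_i$. For $j\ne i$ we have $K=K_{[d]\setminus i}(z_i-z_j)$, so $Y$ has sectional genus zero, and $K/k(t_1,\dotsc,t_d)$ is separable.

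Let $A'$ be the local ring at $(\infty,\dotsc,\infty)$, and let $(A,\fm)$ be the local ring at its image $y\in Y$. The sets $U_i=\{t_i\ne\infty\}$ cover the punctured spectrum of $A$. The \v Cech cocycle $(z_i-z_j)$ defines a class in $H^2_\fm(A)$ which dies in $H^2_\fm(A')$. This class is nonzero. Indeed, if $z_i-z_j=g_i-g_j$ with $g_i\in\cO(U_i)$, then the functions $z_i-g_i$ glue to some $\theta\in A'$ with $\sigma\theta=\theta+1$, whereas $\sigma$ acts trivially on the residue field. So $Y$ is not $F$-rational at $y$, and for $d\ge3$ it is not even Cohen--Macaulay.

For $d=2$, this singularity also occurs on the normalization of a subvariety. Put $w=z_2-z_1$, $\epsilon=1/t_1$, $w'=w/(1+\epsilon w)$, and
\[
z_3=z_1+w'=\frac{(1+\epsilon z_1)z_2-\epsilon z_1^2}{\epsilon z_2+1-\epsilon z_1},\qquad t_3=z_3^p-z_3=t_1+(w')^p-w'\in K.
\]
This M\"obius transformation of $z_2$ has determinant $1$, and its coefficients are regular at $z_1=\infty$. So $t_3$ is a morphism near $y$. The subfield $k(t_1,t_2)$ of $K=k(t_1,w)$ has index $p$ and is the fixed field of $w\mapsto w+1$. It does not contain $t_3$, whose only pole as a function of $w$ is $w=-t_1$. Hence $K=k(t_1,t_2,t_3)$, and the normalization of the corresponding surface in $(\PP^1)^3$ agrees with $Y$ near $y$. It has sectional genus zero, because $K=k(t_1,w)=k(t_2,w)=k(t_3,w')$.
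\end{example}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}}

For a domain $A$, let $A^+$ be its integral closure in an algebraic closure of its fraction field. Let $(A,\fm)$ be a local ring of a variety. Then $H^j_\fm(A^+)=0$ for $j<\dim A$ \cite{HH}. Also, $A$ is $F$-rational if and only if it is Cohen--Macaulay and $H^{\dim A}_\fm(A)\to H^{\dim A}_\fm(A^+)$ is injective \cite{Smi94}. By the long exact sequence,
\begin{equation}\label{eq:crit}
A\text{ is $F$-rational}\iff H^j_\fm(A^+/A)=0\text{ for all }j<\dim A.
\end{equation}

For a normal variety $X$, let $\cO_X^+$ be the integral closure of $\cO_X$ in $\overline{k(X)}$, and set $\cQ_X=\cO_X^+/\cO_X$. This quasi-coherent sheaf is torsion-free because $X$ is normal. Passing to the limit over finite covers in \cite[Theorems 0.4 and 0.5]{Bha} gives the following.
\begin{enumerate}
\item[(V1)] If $\pi\colon X\to Z$ is proper and surjective, then $R\pi_*\cO_X^+=\cO_Z^+$.
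\item[(V2)] If $X$ is projective and $\mathcal L$ is semiample, then $H^j(X,\cO_X^+\otimes\mathcal L)=0$ for $j>0$. If $\mathcal L$ is ample, then $H^j(X,\cO_X^+\otimes\mathcal L^{-1})=0$ for $j<\dim X$.
\end{enumerate}
Suppose that $\pi\colon X\to Z$ is proper with $\pi_*\cO_X=\cO_Z$. Let $A$ be a local ring of $Z$, and set $X_A=X\times_Z\Spec A$. By (V1), there is an exact sequence
\begin{equation}\label{eq:seq}
0\to A^+/A\to H^0(X_A,\cQ_X)\to H^1(X_A,\cO_X)\to0,
\end{equation}
and $H^j(X_A,\cQ_X)=H^{j+1}(X_A,\cO_X)$ for $j\ge1$.

For results related to the birational case of the next lemma, see \cite{IY}.

\begin{lemma}\label{lem:R1}
Let $\pi\colon X\to Z$ be a proper morphism of normal varieties with $\pi_*\cO_X=\cO_Z$ and with $Z$ $F$-rational. If $\pi$ is birational, or if $k(X)/k(Z)$ has genus zero, then $R^1\pi_*\cO_X=0$.
\end{lemma}

\begin{proof}
Suppose not, and let $(A,\fm)$ be the local ring at a generic point of the support. Then $H=H^1(X_A,\cO_X)$ is nonzero and of finite length. If $\dim A\ge2$, then \eqref{eq:seq} embeds $H$ in $H^1_\fm(A^+/A)$, because the middle term is torsion-free. This contradicts \eqref{eq:crit}. The only remaining possibility is that $A$ is a discrete valuation ring and $X_A$ is a model of a curve of genus zero.

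Resolving the singularities of $X_A$ \cite{Lip} can only enlarge $H$, and contracting exceptional curves of the first kind does not change it. So we may assume that $X_A$ is regular and relatively minimal. The relative canonical bundle has negative degree on the generic fiber, and hence on some component $C$ of the closed fiber. Castelnuovo's criterion \cite[Section 9.3]{Liu} forces $C^2=0$, so the closed fiber, being connected, equals $mC$ for some $m$. Now $\omega_C$ has negative degree and each $\cO_C(-jC)$ has degree $0$, so $H^1(C,\cO_C(-jC))=0$ by duality. Thus $H/\fm H=H^1(\cO_{mC})=0$, a contradiction.
\end{proof}

Case (b) of the next lemma is used only in Section~\ref{ssec:GmodP}.

\begin{lemma}\label{lem:local}
Let $X$ and $Z$ be normal varieties, and let $X\to Z\times\PP^1$ be a finite morphism such that the composite $\pi\colon X\to Z$ satisfies $\pi_*\cO_X=\cO_Z$. Assume that either
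\begin{enumerate}
\item[(a)] $\pi$ is birational and $Z$ is $F$-rational, or
\item[(b)] $k(X)/k(Z)$ has genus zero and the degree $e$ of $X\to Z\times\PP^1$ is prime to $p$.
\end{enumerate}
Let $N$ be the non-$F$-rational locus of $X$, and let $z\in Z$ be a point, not necessarily closed. If $N\cap X_z$ is finite, then it is empty.
\end{lemma}

\begin{proof}
Let $(A,\fm)=\cO_{Z,z}$ and $\delta=\dim X-\dim\overline{\{z\}}$. The local ring of $X$ has dimension $\delta$ at the closed points of $X_z$ and $\delta-1$ at its other points. Choose the coordinate $t$ on $\PP^1$ so that $N\cap X_z$ avoids $t=\infty$. Choose a monic $g\in A[t]$ of positive degree which vanishes at the points of $N\cap X_z$. Let $U_0=\PP^1_A\setminus V(g)$, and let $U$ be its preimage in $X_A$. Both are affine, and $D=X_z\setminus U$ is a finite set of closed points of $X_z$ containing $N\cap X_z$.

We claim that in case (b) the map $A^+/A\to\cQ_X(U)$ is a split injection of $A$-modules. Evaluation at $t=\infty$ is a ring map $\cO(U_0)\otimes_AA^+\to A^+$. By lying over, it extends to a ring map $\varepsilon\colon\cO(U)^+=\cO(U_0)^+\to A^+$. As $p\nmid e$, the extension $k(X)/k(Z)(t)$ is separable, and so $k(X)/k(Z)$ is regular. The $e$ embeddings of $k(X)$ over $k(Z)(t)$ therefore extend to automorphisms $\sigma_1,\dotsc,\sigma_e$ of $\overline{k(X)}$ over $\overline{k(Z)}(t)$. The map
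\[
\frac1e\sum_{l=1}^e\varepsilon\circ\sigma_l\colon\ \cO(U)^+\to A^+
\]
is $A$-linear and is the identity on $A^+$. It sends $\cO(U)$ into $A$, because the trace sends $\cO(U)$ into $\cO(U_0)$. This proves the claim.

Next, $H^1(X_A,\cO_X)=0$. In case (a) this is Lemma~\ref{lem:R1}. In case (b) the claim splits \eqref{eq:seq}, so this module is torsion-free; it is also torsion, by the genus hypothesis. The fibers of $\pi$ have dimension at most $1$, so in both cases $R\Gamma(X_A,\cQ_X)=A^+/A$. Comparing cohomology with supports in $D$ and in $X_z$ gives exact sequences
\[
H^{j-1}_\fm(\cQ_X(U))\to\bigoplus_{x\in D}H^j_x(\cQ_{X,x})\to H^j_\fm(A^+/A)\to H^j_\fm(\cQ_X(U)).
\]
Let $j<\delta$. The last map is injective: in case (a) its source vanishes by \eqref{eq:crit}, and in case (b) it is split. The first term vanishes. Indeed, let $r$ be minimal with $H^r_\fm(\cQ_X(U))\neq0$, and let $x\in U\cap X_z$ be an associated point of this module. Then $H^r_x(\cQ_{X,x})\ne0$, and since $x\notin N$, \eqref{eq:crit} gives $r\ge\delta-1$. So $H^j_x(\cQ_{X,x})=0$ for all $x\in D$ and $j<\delta$, and $D\cap N=\emptyset$ by \eqref{eq:crit}.
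\end{proof}

\begin{proposition}\label{prop:reduction}
Let $L$ be a finite extension of a field $k(u_1,\dotsc,u_m)$. Suppose that the integral closure of $k[u_B]$ in $L$ is $F$-rational whenever $B\subseteq[m]$ indexes a transcendence basis. Then the integral closure of $k[u_1,\dotsc,u_m]$ in $L$ is $F$-rational.
\end{proposition}

\begin{proof}
We induct on $m$. We may assume that the $u_i$ are algebraically dependent; let $C\subseteq[m]$ be a minimal dependent set. Let $X$ be the spectrum of the integral closure, and suppose that its non-$F$-rational locus $N$ is nonempty. Let $W$ be a component of $N$ of maximal dimension. The functions $u_C$ remain dependent on $W$, so for some $i\in C$ the restriction $u_i|_W$ is algebraic over the other restrictions. By the minimality of $C$, $u_i$ is also algebraic over $k(u_{C\setminus i})$.

Let $Z$ be the spectrum of the integral closure of $k[u_j:j\ne i]$ in $L$. It has function field $L$, and it is $F$-rational by induction. Let $\overline X$ be the normalization of the closure of the graph of $u_i$ in $Z\times\PP^1$. Then $X=\{u_i\neq\infty\}\subseteq\overline X$, and $\overline X\setminus X$ is finite over $Z$. Let $z\in Z$ be the image of the generic point of $W$. As $\dim\overline{\{z\}}=\dim W=\dim N$, only finitely many points of $N$ lie over $z$. So the non-$F$-rational locus of $\overline X$ meets $\overline X_z$ in a finite nonempty set, contrary to Lemma~\ref{lem:local}(a).
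\end{proof}

We now prepare for the case of finite covers of $(\PP^1)^d$. Let $T=k[x_1,y_1,\dotsc,x_n,y_n]$ be the $\NN^n$-graded coordinate ring of $(\PP^1)^n$. Let $e_I\in\NN^n$ be the indicator vector of $I$, and let $\pr_S\colon(\PP^1)^n\to(\PP^1)^S$ be the projection. Call a quasi-coherent sheaf $\cF$ on $(\PP^1)^n$ \emph{$\NN^n$-acyclic} if $H^j(\cF(a))=0$ for all $j>0$ and $a\in\NN^n$.

\begin{lemma}\label{lem:acyclic}
Suppose that $Y_S$ is $F$-rational for all $S\subsetneq[n]$, and that $K_I/K_{I\setminus i}$ has genus zero for all independent $I$ and $i\in I$. Then $R^j\pr_{S*}f_*\cO_Y=0$ for all $S$ and $j>0$, and $f_*\cO_Y$ is $\NN^n$-acyclic.
\end{lemma}

\begin{proof}
Each map $Y_S\to Y_{S\setminus i}$ has fibers of dimension at most $1$. Either it is birational, or its function field extension is $K_I/K_{I\setminus i}$ for a maximal independent subset $I$ of $S$. Lemma~\ref{lem:R1} therefore gives the first assertion.

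We show by induction on $n$ that any coherent $\cF$ with $R^j\pr_{S*}\cF=0$ for all $S$ and $j>0$ is $\NN^n$-acyclic. If $D$ is a general fiber of the $i$th coordinate, then
\[
0\to\cF(-e_i)\to\cF\to\cF|_D\to0
\]
is exact. Pushing forward along $\pr_S$ for $S\ni i$ and using the projection formula shows that $\cF|_D$ satisfies the same hypothesis on $D\cong(\PP^1)^{n-1}$. So $H^j(\cF(a-e_i))\to H^j(\cF(a))$ is surjective for $j>0$ and $a\in\NN^n$. This reduces us to $a=0$, which is the case $S=\emptyset$ of the hypothesis.
\end{proof}

\begin{lemma}\label{lem:tor}
Let $\cF$ be $\NN^n$-acyclic, and let $M=\bigoplus_{a\in\NN^n}H^0(\cF(a))$. Then $\Tor_j^T(M,k)$ is concentrated in the degrees $e_I$, and $\Tor^T_j(M,k)_{e_I}=H^{|I|-j}(\cF(-e_I))$.
\end{lemma}

\begin{proof}
For $m\ge0$, let $\mathcal K_m$ be the Koszul complex $\cO(m-2)\to\cO(m-1)^{2}\to\cO(m)$ on $\PP^1$ with the terms of negative degree deleted. It is exact for $m\ge2$, and it is quasi-isomorphic to $\cO(-1)[1]$ for $m=1$ and to $\cO$ for $m=0$. The degree $a$ part of the Koszul complex of $M$ is the complex of global sections of $\cF\otimes(\mathcal K_{a_1}\boxtimes\dotsb\boxtimes\mathcal K_{a_n})$. The terms have no higher cohomology, so global sections compute hypercohomology.
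\end{proof}

\begin{proposition}\label{prop:finite}
Suppose that $n=d\geq 1$, that $\widehat Y_I$ is $F$-rational for all $I\subsetneq[d]$, and that $K_I/K_{I\setminus i}$ has genus zero for all $i\in I\subseteq[d]$. Then $\widehat Y$ is $F$-rational if and only if \eqref{eq:star} holds for $I=[d]$.
\end{proposition}

\begin{proof}
Let $\fm\subset T$ be the ideal generated by the variables, and set
\[
R=\cO(\widehat Y),\qquad\widetilde R=\bigoplus_{a\in\NN^d}H^0(Y,\cO_Y^+(a)).
\]
By Proposition~\ref{prop:cone} and Lemmas~\ref{lem:acyclic} and~\ref{lem:tor}, the $T$-module $R$ is generated in the degrees $e_I$. By (V1) and (V2), $f_*\cO_Y^+$ is $\NN^d$-acyclic, and $H^j(Y,\cO_Y^+(-e_I))=H^j(Y_I,\cO_{Y_I}^+(-e_I))=0$ for $j<|I|$. So $\Tor_1^T(\widetilde R,k)=0$ by Lemma~\ref{lem:tor}. By the graded Nakayama lemma, $\widetilde R$ is free over $T$, and homogeneous elements which are linearly independent modulo $\fm\widetilde R$ extend to a homogeneous basis. We show that both conditions in the statement are equivalent to
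\begin{equation}\label{eq:inj}
R/\fm R\to\widetilde R/\fm\widetilde R\quad\text{is injective}.
\end{equation}
Note that \eqref{eq:inj} implies that $R$ and $\widetilde R/R$ are graded free $T$-modules.

\smallskip\noindent\emph{$F$-rationality implies \eqref{eq:inj}.}
The ring $\widetilde R$ is a domain which is integral over $R$. So $\fm\widetilde R\cap R$ lies in the tight closure $(\fm R)^*$ of the parameter ideal $\fm R$, and this equals $\fm R$ if $R$ is $F$-rational.

In degree $e_I$, the map \eqref{eq:inj} is the same for $Y$ and for $Y_I$. Applying the preceding argument to $Y_I$, we see that our hypotheses always give injectivity in the degrees $e_I$ with $I\subsetneq[d]$.

\smallskip\noindent\emph{Condition \eqref{eq:inj} implies $F$-rationality.}
The sheaf $f_*\cQ_Y$ is associated with $\widetilde R/R$, so it is a direct sum of line bundles. By \eqref{eq:crit}, $Y$ is $F$-rational. Hence $R_c$ is $F$-rational for each monomial $c=z_1\dotsb z_d$ with $z_i\in\{x_i,y_i\}$. By \cite[Theorem 3.9]{Vel}, a power of each such $c$ is a test element for parameter ideals. So there is an $r$ such that $c^rw^q\in\fm^{[q]}R$ for all such $c$, all $w\in(\fm R)^*$, and all powers $q$ of $p$.

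Suppose that $(\fm R)^*\ne\fm R$. The ideal $(\fm R)^*$ is torus-stable, so it contains a homogeneous $w\notin\fm R$, necessarily of some degree $e_I$. Take $q>2r$. If $w^q=\sum(x_i^qg_i+y_i^qh_i)$ with $g_i,h_i\in R_{q(e_I-e_i)}$, then taking $q$th roots gives $w\in\fm\widetilde R$, contrary to \eqref{eq:inj}. So when $w^q$ is written in a homogeneous $T$-basis of $R$, some coefficient contains a monomial $\prod x_i^{\alpha_i}y_i^{\beta_i}$ with all exponents less than $q$. For degree reasons, $\alpha_i+\beta_i\le q$. For each $i$, choose $z_i\in\{x_i,y_i\}$ whose exponent is at most $q/2$. Then $c^rw^q\notin\fm^{[q]}R$, a contradiction.

Thus $\fm R$ is tightly closed. As $R$ is Cohen--Macaulay, $\widehat Y$ is $F$-rational at its vertex \cite[Proposition 2.2]{FW}. The non-$F$-rational locus is closed and torus-stable, so it is empty.

\smallskip\noindent\emph{Condition \eqref{eq:inj} implies \eqref{eq:star}.}
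Let $\kappa=k(t_1,\dotsc,t_d)$. The elements of $K_I$, respectively $\overline{K_I}$, are the fractions $g/s$ with $g\in R_a$, respectively $g\in\widetilde R_a$, where $0\ne s\in T_a$ and $a$ is supported on $I$. A graded $T$-linear retraction $\widetilde R\to R$ therefore induces a $\kappa$-linear retraction $\overline K\to K$ which sends $\overline{K_I}$ into $K_I$ for every $I$. Since $\overline{K_{[d]\setminus i}}(t_i)$ is the $\kappa$-span of $\overline{K_{[d]\setminus i}}$, this gives \eqref{eq:star}.

\smallskip\noindent\emph{Condition \eqref{eq:star} implies \eqref{eq:inj}.}
Let $R'\subseteq R$ be the $T$-submodule generated by the $R_{e_I}$ with $I\subsetneq[d]$. It contains $R_a$ whenever some $a_i$ is zero. We know that \eqref{eq:inj} holds in these degrees $e_I$, so $\widetilde R/R'$ is free. It remains to consider $w\in R\cap\fm\widetilde R$ of degree $(1,\dotsc,1)$. Write $w=\sum(x_ig_i+y_ih_i)$ with $g_i,h_i\in\widetilde R$ of degree $e_{[d]\setminus i}$. Then $w/(x_1\dotsb x_d)$ lies in the left side of \eqref{eq:star}, and hence in the right side. Clearing denominators gives $sw\in R'$ for some nonzero $s\in T$. As $\widetilde R/R'$ is torsion-free, $w\in R'$. For degree reasons, $w\in\fm R$.
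\end{proof}

\begin{lemma}\label{lem:converse}
If $\widehat Y$ is $F$-rational, then $Y$ has sectional genus zero.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:R1}, applied to $V\to\widehat Y$, gives $H^1(V,\cO_V)=0$. That is, $H^1(Y,\cO_Y(a))=0$ for all $a\in\NN^n$. Taking $a$ to be a large multiple of $e_I$, the Leray spectral sequence and Serre vanishing give $R^1\pr_{I*}f_*\cO_Y=0$. Now restrict to the generic point of $(\PP^1)^I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
That (1) implies (2) follows by applying Lemma~\ref{lem:converse}, and then Proposition~\ref{prop:finite}, to the varieties $Y_I$. The last assertion follows from Proposition~\ref{prop:cone}.

Assume (2). It passes to each $Y_S$, so by induction on $n$ we may assume that $\widehat Y_S$ is $F$-rational for $S\subsetneq[n]$; the case $n=0$ is trivial. If $n=d$, then Proposition~\ref{prop:finite} applies. If $n>d$, we apply Proposition~\ref{prop:reduction} to the $2n$ elements $x_i,y_i$ of $L=K(x_1,\dotsc,x_n)$. A transcendence basis among them has $n+d$ elements and meets every pair $\{x_i,y_i\}$. So it consists of $x_i$ and $y_i$ for $i$ in some basis $B$, together with one element $z_j\in\{x_j,y_j\}$ for each $j\notin B$. The corresponding integral closure is the polynomial ring $\cO(\widehat Y_B)[z_j:j\notin B]$, which is $F$-rational. Hence $\widehat Y$ is $F$-rational.
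\end{proof}

To prove Theorem~\ref{thm:main}, we must derive \eqref{eq:star} from weak tameness. Galois theory turns this into a form of the periodic decomposition problem; see \cite{FR,Aus} for that problem. For a group acting on a set $X$ and a function $\phi$ on $X$, write $(\Delta_g\phi)(x)=\phi(gx)-\phi(x)$.

\begin{lemma}\label{lem:group}
Let $\Gamma$ be a group acting on a finite set $X$, and let $\Gamma_1,\dotsc,\Gamma_d$ be normal subgroups. Assume that $[A':A]$ is prime to $p$ whenever $A\trianglelefteq A'\subseteq\Gamma_i$ and $A$ contains the stabilizer in $\Gamma_i$ of a point of $X$. Let $\phi$ be a function from $X$ to a field of characteristic $p$. Suppose that, for all $g_i\in\Gamma_i$, it is killed by the product of $\Delta_{g_1},\dotsc,\Delta_{g_d}$ in every order. Then $\phi=\phi_1+\dotsb+\phi_d$, where $\phi_i$ is $\Gamma_i$-invariant.
\end{lemma}

\begin{proof}
We induct on $d$, the case $d=0$ being trivial, and then on $|X|$. We may assume that $\Gamma$ acts faithfully and that some $\Gamma_i$ is nontrivial. After renumbering, there is an $r\ge1$ such that $M=\Gamma_1\cap\dotsb\cap\Gamma_r$ is nontrivial and $M\cap\Gamma_i=1$ for all $i>r$. The $\Gamma$-set $X'=X/M$ is smaller than $X$ and satisfies the same hypothesis. We identify functions on $X'$ with $M$-invariant functions on $X$.

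\smallskip\noindent\emph{Step 1: if $j\le r$ and $\Delta_g\psi$ is $M$-invariant for all $g\in\Gamma_j$, then $\psi$ is $M$-invariant.}
Let $x\in X$, and let $A$ be its stabilizer in $\Gamma_j$. For $g\in AM$, let $\chi(g)$ be the constant value of $\Delta_g\psi$ on $Mx$. Then $\chi$ is an additive character of $AM$ which vanishes on $A$. Its image is a $p$-group, so $\chi=0$ by the hypothesis. Thus $\psi$ is constant on $Mx$.

\smallskip\noindent\emph{Step 2: there is a linear retraction $\rho$ from functions on $X$ to functions on $X'$ which commutes with $\Lambda=\Gamma_{r+1}\dotsb\Gamma_d$.}
For $0\le j\le r$, set
\[
\Lambda_j=\prod_{i>r}(\Gamma_i\cap\Gamma_1\cap\dotsb\cap\Gamma_j).
\]
These are normal subgroups with $\Lambda_0=\Lambda$ and $\Lambda_r=1$, and $[\Lambda_{j-1},\Gamma_j]\subseteq\Lambda_j\subseteq\Gamma_j$ for $j\geq 1$. Let $x\in X$ have stabilizer $H\subseteq\Gamma$. The group $\Gamma_j\cap H\Lambda_j$ is normalized by $H$ and by $\Lambda_{j-1}$, so it is normal in $\Gamma_j\cap H\Lambda_{j-1}$. It contains $\Gamma_j\cap H$, so the quotient has order prime to $p$. This quotient contains $(M\cap H\Lambda_{j-1})/(M\cap H\Lambda_j)$ as a subgroup. Multiplying over $j$, we find that
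\[
|Mx\cap\Lambda x|=[M\cap H\Lambda:M\cap H]
\]
is prime to $p$. For each $\Lambda$-orbit $O'\subseteq X'$, choose a $\Lambda$-orbit $O\subseteq X$ above it. The fibers of $O\to O'$ have size prime to $p$, and averaging over them defines $\rho$.

\smallskip\noindent\emph{Step 3.}
Let $\Delta$ be the product of $\Delta_{g_{r+1}},\dotsc,\Delta_{g_d}$ in any order. We have $\Delta_{g_1}\dotsb\Delta_{g_r}\Delta\phi=0$ for all $g_1,\dotsc,g_r$, so $r$ applications of Step 1 show that $\Delta\phi$ is $M$-invariant. Hence $\Delta(\phi-\rho\phi)=\Delta\phi-\rho\Delta\phi=0$. By induction on $d$, the function $\phi-\rho\phi$ is a sum of $\Gamma_i$-invariant functions with $i>r$. As the $\Gamma_i$ are normal, such a sum is killed by all the products in the statement. The same then holds for $\rho\phi$, and we conclude by applying the induction on $|X|$ to $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
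By Lemma~\ref{lem:converse}, it suffices to verify condition (2) of Theorem~\ref{thm:exact} when $Y$ is weakly tame and of sectional genus zero. Proposition~\ref{prop:inherit} gives the genus condition, and it allows us to assume that $I=[n]=[d]$ in proving \eqref{eq:star}.

Set $\kappa=k(t_1,\dotsc,t_d)$ and $\Omega_i=\overline{K_{[d]\setminus i}}(t_i)$. The group $\Gamma=\Aut(\overline K/\kappa)$ acts transitively on the finite set $X$ of $\kappa$-embeddings $K\to\overline K$. It preserves each $\Omega_i$, so $\Gamma_i=\Aut(\overline K/\Omega_i)$ is normal. The subgroups of $\Gamma_i$ containing the stabilizer of the inclusion correspond to the fields between $\Omega_i$ and $\Omega_iK$. So weak tameness and Cauchy's theorem give the hypothesis of Lemma~\ref{lem:group}.

As $K/\kappa$ is separable, $K\otimes_\kappa\overline K$ is the ring of functions $X\to\overline K$. By Proposition~\ref{prop:regular}, $K$ and $\Omega_i$ are linearly disjoint over $K_{[d]\setminus i}(t_i)$. So the $\Gamma_i$-orbits in $X$ are the fibers of restriction to this subfield, and the $\Gamma_i$-invariant functions form the subspace $K_{[d]\setminus i}(t_i)\otimes_\kappa\overline K$.

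Let $w\in K\cap\sum\Omega_i$. The element $w\otimes1$ is the function $\phi(x)=x(w)$, whose values lie in $\sum\Omega_i$. For $g_i\in\Gamma_i$, the operator $g_i-1$ kills $\Omega_i$ and preserves every $\Omega_j$. So
\[
(\Delta_{g_1}\dotsb\Delta_{g_d}\phi)(x)=(g_d-1)\dotsb(g_1-1)\,x(w)=0,
\]
and likewise in any other order. Lemma~\ref{lem:group} shows that $w\otimes1$ lies in $\big(\sum K_{[d]\setminus i}(t_i)\big)\otimes_\kappa\overline K$. Hence $w\in\sum K_{[d]\setminus i}(t_i)$.
\end{proof}

When all $c_I$ are $1$, the polynomial in the next corollary is the one which defines the kindred subschemes of \cite[Definition 2.1]{EFL}.

\begin{corollary}\label{cor:hilbert}
Let $Y$ be weakly tame, and set $h(a)=\sum_{I\text{ independent}}c_I\prod_{i\in I}a_i$.
\begin{enumerate}
\item If $Y$ has sectional genus zero, then for $a\in\NN^n$ the line bundle $\cO_Y(a)$ has no higher cohomology, and $\dim H^0(Y,\cO_Y(a))=h(a)$.
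\item Suppose that $Y$ is the normalization of a subvariety $Y'$ of $(\PP^1)^n$. Then $Y'$ has Hilbert polynomial $h$ if and only if $Y'$ is $F$-rational and of sectional genus zero.
\end{enumerate}
\end{corollary}

\begin{proof}
In $K$-theory we have $[\cO(a)]=\prod_i(1+a_i[\cO_{D_i}])$, where $D_i$ is a general fiber of the $i$th coordinate. So for a coherent sheaf $\cF$, the polynomial $\chi(\cF(a))$ has degree at most $1$ in each $a_i$, and the coefficient of $\prod_{i\in I}a_i$ is the Euler characteristic of $\cF$ on the generic fiber of $\pr_I$. In the situation of (1), we have shown that the conditions of Theorem~\ref{thm:exact} hold. So (1) follows from Lemma~\ref{lem:acyclic}.

One direction of (2) follows from (1), as $F$-rational varieties are normal. Conversely, suppose that $Y'$ has Hilbert polynomial $h$, and let $I$ be independent of size $d-1$. Let $C'$ and $C$ be the generic fibers of $Y'$ and $Y$ over $(\PP^1)^I$. Then $c_I=\chi(\cO_{C'})\le\chi(\cO_C)=c_I-h^1(\cO_C)$, so $Y$ has sectional genus zero. By (1), $f_*\cO_Y/\cO_{Y'}$ has Hilbert polynomial $0$. So $Y'=Y$, which is $F$-rational by Theorem~\ref{thm:main}.
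\end{proof}

\subsection{Varieties of sectional genus zero over a flag variety}\label{ssec:GmodP}

Fix a connected reductive group $G$, a Borel subgroup $B$, and a reduced parabolic subgroup $P\supseteq B$. Let $Y$ be a normal variety with a finite morphism $f\colon Y\to G/P$. For a Schubert variety $X\subseteq G/P$, set
\[
\cI_X(Y)=\{(g,y)\in G\times Y: f(y)\in gX\}.
\]
This is a normal variety, since it is Zariski locally trivial over $Y$ and Schubert varieties are normal \cite[Theorem 3.2.2]{BK}. Its fiber over $g\in G$ is $f^{-1}(gX)$. The nonzero Schubert coefficients of $f_*[Y]$ are the degrees of those maps $\cI_X(Y)\to G$ which are dominant and generically finite. We call $Y$ \emph{tame} if these degrees are prime to $p$. We say that $Y$ has \emph{sectional genus zero} if $k(\cI_X(Y))/k(G)$ has genus zero whenever $\cI_X(Y)\to G$ is dominant of relative dimension $1$. For $(\PP^1)^n$, these definitions agree with the earlier ones.

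\begin{theorem}\label{thm:GmodP}
Let $Y$ be a normal variety with a finite morphism to $G/P$. If $Y$ is tame and has sectional genus zero, then $Y$ is $F$-rational.
\end{theorem}

\begin{proof}
We first show that the hypotheses hold for $Y$ if and only if they hold for $Y'=Y\times_{G/P}G/B$. Let $X'\subseteq G/B$ be a Schubert variety with image $X\subseteq G/P$. Then $\cI_{X'}(Y')=\cI_X(Y)\times_XX'$. The open cell of $X'$ is a trivial $\mathbb A^s$-bundle over the open cell of $X$, so
\begin{equation}\label{eq:pullback}
k(\cI_{X'}(Y'))=k(\cI_X(Y))(u_1,\dotsc,u_s),\qquad s=\dim X'-\dim X.
\end{equation}
Every $X$ occurs with $s=0$. If $s>0$, then this field is never finite over $k(G)$, and it has genus zero whenever its transcendence degree over $k(G)$ is $1$. This proves the claim. As $Y'\to Y$ is smooth and surjective, we may assume that $P=B$.

We induct on $\dim G/B-\dim Y$. Suppose that the non-$F$-rational locus $N$ of $Y$ is nonempty, and let $W$ be a component of maximal dimension. We have $f(W)\ne G/B$, and the minimal parabolic subgroups $P_i\supsetneq B$ generate $G$. So $f(W)$ is not a union of fibers of one of the $\PP^1$-bundles $q\colon G/B\to G/P_i$, and this $q$ is generically finite on $f(W)$. Let $Y\xrightarrow{\pi}Z\to G/P_i$ be the Stein factorization of $q\circ f$, and let $z\in Z$ be the image of the generic point of $W$. Since $\dim\overline{\{z\}}=\dim N$, the set $N\cap Y_z$ is finite and nonempty. The variety $Z'=Z\times_{G/P_i}G/B$ is a Zariski locally trivial $\PP^1$-bundle over $Z$, and $Y\to Z'$ is finite. For a Schubert variety $X\subseteq G/P_i$, we have
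\begin{equation}\label{eq:push}
\cI_{q^{-1}(X)}(Y)=\cI_X(Z)\times_ZY.
\end{equation}

Suppose that $\pi$ is birational. By \eqref{eq:push}, $Z$ is tame and of sectional genus zero, and hence so is $Z'$. As $\dim Z'=\dim Y+1$, induction shows that $Z'$ is $F$-rational, and therefore so is $Z$. This contradicts Lemma~\ref{lem:local}(a), applied over a neighborhood of $z$.

Otherwise $Y\to Z'$ is surjective. Its degree divides the class $f_*[Y]$, so it is prime to $p$. Let $C$ be the generic fiber of $\pi$. The class of $Z$ in $G/P_i$ is nonzero, so we can choose $X$ with $\cI_X(Z)\to G$ dominant and generically finite. By \eqref{eq:push}, the generic fiber of $\cI_{q^{-1}(X)}(Y)\to G$ is the base change of $C$ to $k(\cI_X(Z))$. Hence $H^1(C,\cO_C)=0$, and this contradicts Lemma~\ref{lem:local}(b).
\end{proof}

\begin{remark}
Theorem~\ref{thm:GmodP} contains Larson's theorem for $G/P$. A multiplicity-free subvariety $Y$ is tame, and it is normal by \cite{Bri03}. To see that it has sectional genus zero, we may assume that $P=B$ by \eqref{eq:pullback}. We induct on $\dim X$, for all multiplicity-free $Y$ at once. If $\cI_X(Y)\to G$ is dominant of relative dimension $1$, then $\dim X>0$, so $X=q^{-1}(q(X))$ for one of the maps $q$ above. If $Y=q^{-1}(q(Y))$, then $\cI_X(Y)$ is a $\PP^1$-bundle over a variety which is generically finite over $G$, and we are done. Otherwise $q|_Y$ is birational onto its image and $Y'=q^{-1}(q(Y))$ is multiplicity-free \cite[proof of Lemma 1]{Bri03}. By \eqref{eq:push} and \eqref{eq:pullback}, $\cI_X(Y)$ is then birational over $G$ to some $\cI_{X'}(Y')$ with $\dim X'=\dim X-1$.
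\end{remark}

\begin{corollary}
Over an algebraically closed field of characteristic $0$, let $Y$ be a normal variety which is finite over $G/P$ and has sectional genus zero. Then $Y$ has rational singularities.
\end{corollary}

\begin{proof}
Spread out $f$ over a finitely generated $\mathbb Z$-algebra $A$ in which the nonzero Schubert coefficients of $f_*[Y]$ are invertible. After localizing $A$, the geometric fibers of $Y_A$ are normal varieties. By generic flatness and base change, we may also assume that there is an open subset of $G_A$, dense in every fiber, over which each of the finitely many families $\cI_X(Y_A)\to G_A$ is flat and the numbers $h^j(\cO)$ of its fibers are constant. The geometric fibers of $Y_A$ over closed points are then tame and of sectional genus zero, so they are $F$-rational by Theorem~\ref{thm:GmodP}. By Smith's theorem that $F$-rational type implies rational singularities \cite[Theorem 4.3]{Smi97}, $Y$ has rational singularities.
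\end{proof}

\end{document}
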